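# The sharp interface limit of the Giacomin–Lebowitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Giacomin–Lebowitz equation is the nonlocal Cahn–Hilliard equation that arises from Kawasaki dynamics with a Kac potential. In 1996–98 Giacomin and Lebowitz argued formally that its interfaces move by the Mullins–Sekerka law. We prove this for well-prepared data, for as long as the limit flow is smooth. The result holds in every dimension $d\ge2$, at every subcritical temperature, and for every smooth, compactly supported, radial ferromagnetic kernel. It gives the optimal rate in space-time $L^1$, and convergence of the energy at positive times is proved rather than assumed.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and let $\beta>1$. Let $J\in C_c^\infty(B_1)$ be radial and nonnegative, with $\int J=1$. The Giacomin–Lebowitz equation [GL1], with space rescaled by $\varepsilon$ and time by $\varepsilon^3$, is
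$$
\varepsilon\,\partial_tm=\Delta m-\beta\operatorname{div}\big((1-m^2)\nabla\phi\big),\qquad \phi(x)=\int J(z)\,m(x+\varepsilon z)\,dz. \tag{1}
$$
For fixed $\varepsilon$ this is a semilinear parabolic equation. Smooth data with $|m_0|<1$ give a unique global smooth solution, and $|m|<1$ by the maximum principle.

Let $m_*>0$ solve $m_*=\tanh(\beta m_*)$. Define $W$ by $W'(a)=\beta^{-1}\operatorname{artanh}a-a$ and $W(\pm m_*)=0$. Put $M(a)=\beta(1-a^2)$ and $M_*=M(m_*)$. Then (1) reads
$$
\partial_tm=\operatorname{div}(M(m)\nabla\mu),\qquad \mu=\varepsilon^{-1}(\beta^{-1}\operatorname{artanh}m-\phi),
$$
where $\mu$ is the variational derivative of
$$
F_\varepsilon(m)=\int_{\mathbb T}e,\qquad e(x)=\frac1\varepsilon\Big[W(m(x))+\frac14\int J(z)\big(m(x+\varepsilon z)-m(x)\big)^2dz\Big].
$$

Let $\bar J(r)=\int_{\mathbb R^{d-1}}J(r,z')\,dz'$. There is an odd increasing function $q$, the *instanton*, with $q=\tanh(\beta\bar J*q)$ and $q(\pm\infty)=\pm m_*$ [P, Ch. 8]. Set
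$$
\kappa(r)=\int\big(q(\tau+r)-q(\tau)\big)q'(\tau)\,d\tau,\qquad \sigma=\frac12\int\bar J(r)\,r\kappa(r)\,dr>0,\qquad\gamma=\frac\sigma{2m_*}.
$$
The constant $\sigma$ is the usual surface tension, that is, the energy of the instanton per unit area (see Section 6).

Let $A(t)\subset\mathbb T$, $0\le t\le T$, be smoothly evolving open sets with smooth nonempty boundaries $\Gamma(t)$. Let $H$ be the sum of the principal curvatures, positive for balls. Put $\bar m=m_*(2\cdot1_A-1)$. We assume the *Mullins–Sekerka law*
$$
\partial_t\bar m=M_*\Delta u\ \text{ in distributions},\qquad u=\gamma H\ \text{ on }\Gamma(t), \tag{2}
$$
where $u$ is continuous on $\mathbb T$ and harmonic off $\Gamma(t)$. See [ES] for local existence of classical solutions.

### 1.2 The result

**Theorem.** *There are constants $\alpha_0,c,C>0$, depending only on $d,\beta,J$ and the solution of (2) on $[0,T]$, with the following property. Let $m$ solve (1) with smooth data $|m_0|<1$, and suppose that*
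$$
\alpha:=\varepsilon+\|m_0-\bar m(0)\|_{L^1}+\big(F_\varepsilon(m_0)-\sigma|\Gamma(0)|\big)_+\le\alpha_0 .
$$
*Then*
$$
\int_0^T\|m-\bar m\|_{L^1}\,dt+\int_0^T\!\!\int_{\mathbb T}M(m)|\nabla(\mu-u)|^2\le C\alpha,
$$
$$
\sup_{t\le T}\Big(\|m-\bar m\|_{L^1}+\big|F_\varepsilon(m)-\sigma|\Gamma|\big|\Big)\le C\alpha^{1/2}.
$$
*There are data with $\alpha\le C\varepsilon$. Moreover $\|m(t)-\bar m(t)\|_{L^1}\ge c\varepsilon$ for every $t$, so the resulting rate $\varepsilon$ in $L^1(\mathbb T\times(0,T))$ is optimal.*

In particular, convergence holds for every family of data that converges in $L^1$ and in energy. We do not treat singularities of (2), or a simultaneous limit from the particle system.

### 1.3 Previous results

Giacomin and Lebowitz derived (1) rigorously from the particle system [GL1]. They obtained (2) from it by formal asymptotics [GL2]. To my knowledge this second step has not been proved before. The closest rigorous results are the following.

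* **Statics.** The $\Gamma$-limit of $F_\varepsilon$ is known [ABCP, AB].
* **Nonconservative dynamics.** The Glauber analogue of (1) converges to mean curvature flow [DOPT, KS]. These proofs use a comparison principle, which (1) lacks.
* **The local Cahn–Hilliard equation.** Alikakos, Bates and Chen [ABC] proved convergence to Mullins–Sekerka flow for data built from a high-order expansion. Chen [C] obtained varifold limits for general data, and Le [Le] proved a conditional result.
* **Nonlocal-to-local limits.** The results of [AH, AHM] need an interaction range much smaller than the interface width. In (1) the two lengths are comparable.
* **Keller–Segel models.** Kim, Mellet and Wu [KMW], and then Mellet [M], derived Hele-Shaw flow with surface tension from conservative nonlocal models. There the kernel is the Green function of an elliptic operator, and convergence of the time-integrated energy is assumed.
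* **The limit problem.** Weak–strong uniqueness for (2) is known for $d=2,3$ among integer-rectifiable varifold solutions [FHLS]. Limits of (1) were not known to lie in that class, and we do not use this result.

### 1.4 Method

We start from the key idea of [KMW]. A nonlocal energy without a gradient term is rewritten as a sum of nonnegative terms of Modica–Mortola type. The potential $\phi$ then supplies the $BV$ regularity that the density lacks, and the defect in Young's inequality controls the first variation.

The identity in [KMW] uses the elliptic equation for $\phi$. For a general kernel we replace it by Young's inequality for the maps $q(\tau)\mapsto q(\tau+r)$. This is related to the optimality arguments of [AB] and the nonlocal calibrations of [CEF]. It yields a relative energy $E$ in the spirit of [FLS, FHLS].

Write $L=\|m-\bar m\|_{L^1}$. The energy method gives $E(t)\lesssim\alpha+\int_0^tL$. This does not close, because $E$ only controls $L^2$. We close it by duality with the linearization of (2): all nonlinear errors are bounded linearly by $E$, $L$ and the dissipation. No regularity theory for the approximate interface is needed, which is why the proof works in every dimension.

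Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the quantities named in the theorem. We fix $p=2d$ and write $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}(\Gamma)$.

## 2. The energy as a sum of nonnegative terms

### 2.1 Young's inequality along the instanton

Put $\omega(a)=\big||a|-m_*\big|$ and $W_+=W1_{\{|a|>m_*\}}$. Since $W''(m_*)>0$, we have $W\asymp\omega^2$ on $[-1,1]$. By its equation, $q$ is smooth with bounded derivatives.

**Lemma 1.** *We have $q'>0$. Let $v=q'\circ q^{-1}$ on $(-m_*,m_*)$ and $v=0$ elsewhere. Then $v$ is Lipschitz and $v(a)\asymp(m_*-|a|)_+$.*

*Proof.* We have $q'=M(q)\,\bar J*q'\ge M_*\bar J*q'$. Since $\bar J*\bar J>0$ near $0$, some convolution power of $\bar J$ is positive on $[-1,1]$. Iterating gives
$$q'(r)\gtrsim\int_{r-1}^{r+1}q'.$$
Hence $q'>0$. Differentiating the equation for $q'$ gives $|q''(r)|\lesssim\int_{r-1}^{r+1}q'\lesssim q'(r)$. So $v$ is Lipschitz on $(-m_*,m_*)$, and it tends to $0$ at the endpoints because $q$ is bounded. The lower bound follows from $|W'(q)|=|\bar J*q-q|\lesssim q'$. ∎

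Let $S_r$ be the flow of $v$. Thus $S_rq(\tau)=q(\tau+r)$, and $S_ra=a$ for $|a|\ge m_*$. For $r$ in a bounded set, $S_r$ is increasing and uniformly bi-Lipschitz, and $v(S_ra)\asymp v(a)$. Therefore
$$
|S_ra-a|\lesssim v(a)\lesssim\omega(a)\lesssim(S_1a-a)+W_+(a)^{1/2}. \tag{3}
$$
Define
$$
Q_r(a)=\int_{-m_*}^a(S_rc-c)\,dc,\qquad Y_r(a,a')=\tfrac12(a'-a)^2+Q_r(a)+Q_{-r}(a').
$$
Dots on $Q$ denote derivatives in $r$; these are bounded. Put $\sigma'=\frac12\int J(z)z_1^2\kappa'(z_1)\,dz$.

**Lemma 2.** *For bounded $r$ and $a,a'\in[-1,1]$:*

(a) $Y_r(a,a')\asymp|a'-S_ra|^2$.

(b) $\int JQ_{z_1}(a)\,dz=W(a)-W_+(a)$.

(c) $\partial_r^kQ_r(a)=\kappa^{(k)}(r)\frac{a+m_*}{2m_*}+O(\omega(a))$ *for* $k\le2$, *and* $\int Jz_1\dot Q_{z_1}(a)\,dz=O(\omega(a)^2)$.

(d) $\frac12\int Jz_2^2\kappa'(z_1)\,dz=\sigma$ *and* $\frac12\int Jz_1z_2^2\kappa''(z_1)\,dz=\sigma'-\sigma$.

*Proof.* (a) The derivatives $\partial_aY_r=S_ra-a'$ and $\partial_{a'}Y_r=S_{-r}a'-a$ vanish on the graph of $S_r$. So does $Y_r$, since $Y_r(-m_*,-m_*)=0$. Hence $Y_r(a,a')=\int_{S_ra}^{a'}(S_{-r}c-a)\,dc$, which gives (a).

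(b) Both sides vanish at $-m_*$. Their derivatives agree because $\bar J*q-q=W'(q)$.

(c) We have $Q_r(-m_*)=0$ and $Q_r(m_*)=\kappa(r)$, and $\partial_r^kQ_r$ is Lipschitz in $a$. This gives the first claim. Since $Y_r(m_*,m_*)=0$, the function $\kappa$ is odd. So the integral in the second claim vanishes at $a=\pm m_*$. Its derivative in $a$ is $\int Jz_1v(S_{z_1}a)\,dz=O(\omega(a))$.

(d) Radial symmetry gives $z_2\partial_1J=z_1\partial_2J$. Two integrations by parts then give $\int Jz_2^2g'(z_1)=\int Jz_1g(z_1)$. Take $g=\kappa$ and $g=r\kappa'-\kappa$. ∎

### 2.2 Notation

Choose $\delta>0$ so that the signed distance to $\Gamma(t)$, positive in $A(t)$, is smooth up to distance $5\delta$ for all $t$. Let $s$ be a smooth, monotone, $1$-Lipschitz truncation of it, unchanged up to distance $3\delta$ and locally constant beyond $4\delta$. Put $\nu=\nabla s$. On $\{|s|<3\delta\}$,
$$
|\nu|=1,\qquad\nabla^2s\,\nu=0,\qquad\partial_\nu\Delta s=-|\nabla^2s|^2,\qquad \Delta s|_\Gamma=-H .
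$$
There we use coordinates $x=y+s\nu(y)$ with $y\in\Gamma$, and write $dx=\mathcal J(y,s)\,dy\,ds$. The superscript $\top$ denotes projection onto $\nu^\perp$.

Fix smooth cutoffs $\zeta(s),\theta(s)\in[0,1]$ supported in $\{|s|<2\delta\}$, with $1-\zeta\asymp s^2$ and with $\theta=1$ for $|s|\le\delta$. Put $\xi=\zeta\nu$.

In the rest of Sections 2–5 the time is fixed and $\varepsilon<\delta$. The function $m$ is any smooth function with $|m|<1$ and $F_\varepsilon(m)\lesssim1$. We abbreviate $\omega=\omega(m)$ and $M=M(m)$, and set
$$
\rho=m-\bar m,\qquad L=\|\rho\|_{L^1},\qquad N=\|\rho\|_{H^1(\mathbb T)^*},\qquad h(y)=\int_{-2\delta}^{2\delta}\rho(y,s)\,ds,
$$
$$
\chi=\frac{m+m_*}{2m_*}=1_A+\frac\rho{2m_*}.
$$

For points $x,x'$ define
$$
r(x,x')=\frac{s(x')-s(x)}\varepsilon,\qquad\mathfrak d(x,x')=\big|m(x')-S_{r(x,x')}m(x)\big|.
$$
Inside $z$-integrals we write $x'=x+\varepsilon z$ and $r=r(x,x')$, so that
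$$
r=z\cdot\nu(x)+\tfrac\varepsilon2\nabla^2s(x)[z,z]+O(\varepsilon^2). \tag{4}
$$
Define
$$
\hat e(x)=\frac1\varepsilon\Big[W_+(m(x))+\frac12\int JY_r(m(x),m(x'))\,dz\Big],\qquad R=\int\zeta\hat e+(1-\zeta)e .
$$
By (3) and Lemma 2(a), $0\le\hat e\lesssim e$. Hence $\int\hat e\lesssim R\lesssim1$. Finally put
$$
\varepsilon_*=\varepsilon+\sqrt{\varepsilon R},\qquad E=R+\int|\rho||s|+N^2+\varepsilon,\qquad\bar E=E+\sqrt{EL}.
$$
Then $\varepsilon_*\lesssim E$. Since $L\lesssim\ell+\ell^{-1}\int|\rho||s|$ for all $\ell>0$, we also have
$$L^2\lesssim E. \tag{5}$$

### 2.3 Basic estimates

Let $\bar{\mathfrak d}(x)^2=\int_{|z|<2}\mathfrak d(x,x')^2dz$. We use the norm
$$
\|g\|_*=\|g\|_{L^1(\mathbb T)}+\Big\|\int_{-2\delta}^{2\delta}|g(\cdot,s)|\,ds\Big\|_{L^2(\Gamma)}\lesssim\|g\|_{L^2(\mathbb T)}.
$$

**Lemma 3.** *We have $\int\bar{\mathfrak d}^2\lesssim\varepsilon R$, and $\mathfrak d(x,x')\lesssim\bar{\mathfrak d}(x)+\bar{\mathfrak d}(x')$ whenever $|x-x'|\le\varepsilon$. For $|z|\le1$,*
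$$
\|\omega\|_*+\|m(\cdot+\varepsilon z)-m\|_*+\|\phi-m\|_*\lesssim\varepsilon_* .
$$

*Proof.* Since $r(x,x')=r(x,x'')+r(x'',x')$ and $S_r$ is a flow, points at distance $O(\varepsilon)$ satisfy
$$
\mathfrak d(x,x')\lesssim\mathfrak d(x,x'')+\mathfrak d(x'',x'),\qquad\mathfrak d(x,x')\asymp\mathfrak d(x',x).
$$
Lemma 2(a) gives $\iint J\mathfrak d^2\lesssim\varepsilon R$. Chaining $k$ steps gives the same bound with $J^{*k}$ in place of $J$, and $J^{*k}\gtrsim1$ on $B_2$ for a fixed large $k$. This proves the first claim. Averaging over $x''\in B_\varepsilon(x)$ proves the second.

For $|s|<2\delta$ we have $r(x,x+\varepsilon\nu)=1$. So (3) gives
$$
c\,\omega(y,s)\le m(y,s+\varepsilon)-m(y,s)+C\big(\bar{\mathfrak d}(y,s)+\bar{\mathfrak d}(y,s+\varepsilon)+W_+(m)^{1/2}\big).
$$
The $s$-integral of the first difference is at most $2\varepsilon$. The other terms have $L^2$ norm $O(\sqrt{\varepsilon R})$. For $|s|\ge2\delta$ we have $\omega^2\lesssim\varepsilon(1-\zeta)e$. Hence $\|\omega\|_*\lesssim\varepsilon_*$.

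The remaining bounds follow from $|m(x')-m(x)|\lesssim\omega(x)+\bar{\mathfrak d}(x)+\bar{\mathfrak d}(x')$. ∎

**Lemma 4.** $R=F_\varepsilon(m)-\sigma|\Gamma|+\gamma\int\rho\operatorname{div}\xi+O(\varepsilon_*)$.

*Proof.* Use Lemma 2(b), and exchange $x$ and $x'$ in the term containing $Q_{-r}(m(x'))$. This gives
$$
R-F_\varepsilon=\frac1\varepsilon\iint J\Big[\frac{\zeta(x)+\zeta(x')}2Q_r(m(x))-\zeta(x)Q_{z\cdot\nu}(m(x))\Big]dz\,dx .
$$
By (4), this equals
$$
\frac12\iint J\Big[z\cdot\nabla\zeta\,Q_{z\cdot\nu}(m)+\zeta\,\nabla^2s[z,z]\,\dot Q_{z\cdot\nu}(m)\Big]+O(\varepsilon).
$$
By Lemma 2(c), (d) and Lemma 3, it equals $\sigma\int\chi(\nu\cdot\nabla\zeta+\zeta\Delta s)+O(\varepsilon_*)$. The bracket is $\operatorname{div}\xi$, and $\int_A\operatorname{div}\xi=-|\Gamma|$. ∎

## 3. A level set of the potential

**Lemma 5.** *There is a smooth open set $A'$, with inner normal $n$, such that, with $f=1_{A'}-1_A$,*
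$$
P:=\int_{\partial A'}(1-\xi\cdot n)\lesssim R+\varepsilon,\qquad\|\rho-2m_*f\|_*\lesssim\varepsilon_* .
$$

*Proof.* On $\Sigma=\{|\phi|<m_*/2\}$ we have $m_*/2\le\omega+|\phi-m|\lesssim\sqrt{\varepsilon e}$. Hence $|\nabla\phi|\lesssim\varepsilon^{-1}\lesssim e$ on $\Sigma$.

Let $x\in\Sigma$ with $|s|<2\delta$. Insert $m(x')=S_{z\cdot\nu}m(x)+O(\mathfrak d+\varepsilon)$ into $\phi=\int Jm(x')\,dz$ and $\varepsilon\nabla\phi=-\int\nabla J\,m(x')\,dz$. We obtain
$$
|\phi-m|\lesssim v(m)+\bar{\mathfrak d}+\varepsilon,\qquad\varepsilon\nabla\phi=\nu\int Jv(S_{z_1}m)\,dz+O(\bar{\mathfrak d}+\varepsilon).
$$
Suppose that $\bar{\mathfrak d}(x)+\varepsilon$ is below a small constant. Then $v(m)\gtrsim1$: this is clear if $|m|\le3m_*/4$, and otherwise it follows from $|\phi-m|\ge m_*/4$. So $\varepsilon\partial_\nu\phi\gtrsim1$, and
$$
|\nabla\phi|-\partial_\nu\phi\le\frac{|\nabla^\top\phi|^2}{\partial_\nu\phi}\lesssim\frac{(\bar{\mathfrak d}+\varepsilon)^2}\varepsilon .
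$$
If $\bar{\mathfrak d}(x)+\varepsilon$ is not small, the final bound follows from $|\nabla\phi|\lesssim\varepsilon^{-1}$. Therefore
$$
\int_\Sigma|\nabla\phi|-\xi\cdot\nabla\phi\lesssim\int\varepsilon^{-1}\bar{\mathfrak d}^2+\varepsilon+(1-\zeta)e\lesssim R+\varepsilon .
$$
By the coarea formula and Sard's theorem, there is a regular value $|c|<m_*/2$ such that $A'=\{\phi>c\}$ satisfies the first bound. The second follows from Lemma 3, because $|m-m_*\operatorname{sign}(\phi-c)|\lesssim\omega+|\phi-m|$. ∎

Let $0<\eta\le2\delta$, and let $X(y,s)\in T_y\Gamma$ be Lipschitz. Then $\mathcal J^{-1}\operatorname{div}_\Gamma X$ is the Euclidean divergence of a field of size $O(|X|)$ that is tangent to the level sets of $s$. The divergence theorem and the inequality $|n^\top|^2\le2(1-\xi\cdot n)$ give
$$
\Big|\int_{-\eta}^\eta\!\int_\Gamma f\operatorname{div}_\Gamma X\,dy\,ds\Big|\lesssim P^{1/2}\Big(\int_{\partial A'\cap\{|s|<\eta\}}|X|^2\Big)^{1/2}. \tag{6}
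$$

**Lemma 6 (coercivity).** *There are $\lambda_0,C_0>0$ such that, if $L+\varepsilon\le\lambda_0$, then*
$$
L\lesssim\|h\|_{L^1(\Gamma)}+E, \tag{7}
$$
$$
\mathcal G:=F_\varepsilon(m)-\sigma|\Gamma|-\int\rho u+C_0(N^2+\varepsilon)\gtrsim E. \tag{8}
$$

*Proof.* Let $0<\eta\le2\delta$. Implicit constants do not depend on $\eta$.

*Away from $\Gamma$.* We have $\|f\|_{L^1}\lesssim L+\sqrt\varepsilon$. The area of $\partial A'$ in $\{|s|>\eta\}$ is at most $C_\eta P$. Apply the relative isoperimetric inequality in each component of $\{|s|>\eta\}$. If $L+\varepsilon$ is small, depending on $\eta$, we get
$$
\int_{|s|>\eta}|f|\le C_\eta\|f\|_{L^1}^{1/d}P\le\eta P. \tag{9}
$$

*Normal segments.* Let $k(y)=\int_{-\eta}^\eta f(y,s)\,ds$. Let $\ell(y)$ count the points of $\partial A'$ on the segment $\{y\}\times(-\eta,\eta)$ at which $n\cdot\nu<0$. The area formula gives $\int_\Gamma\ell\lesssim P$.

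Almost every segment meets $\partial A'$ transversally, in at most $1+2\ell(y)$ points. If $\ell(y)=0$, then $1_{A'}$ is nondecreasing along the segment. In that case $\int|f|\,ds=|k|$ and $\int|f||s|\,ds=k^2/2$.

Taking $\eta=2\delta$ gives $\|f\|_{L^1}\lesssim\|k\|_{L^1}+P$. With Lemma 5 this proves (7). For $\eta\le\delta$ we obtain
$$
\int|\rho||s|\lesssim\|k\|_{L^2}^2+\eta P+\varepsilon_*. \tag{10}
$$

*Estimate of $k$.* Solve $k_\eta-\eta^2\Delta_\Gamma k_\eta=k$ and set $X=\eta^2\nabla_\Gamma k_\eta$. The maximum principle gives $|k_\eta|\le2\eta$, so $|\eta^2\Delta_\Gamma k_\eta|\le4\eta$ and $\|X\|_{L^\infty}\lesssim\eta$. The energy estimate gives $\|k_\eta\|_{H^1}\lesssim\eta^{-1}\|k\|_{L^2}$ and $\|X\|_{L^2}\lesssim\eta\|k\|_{L^2}$.

Since $1\le(1-\xi\cdot n)+|n\cdot\nu|$, the area formula yields
$$
\int_{\partial A'\cap\{|s|<\eta\}}|X|^2\lesssim\|X\|_{L^\infty}^2P+\int_\Gamma|X|^2(1+2\ell)\lesssim\eta^2\big(P+\|k\|_{L^2}^2\big).
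$$
Estimate (6) applies to $X\in W^{1,p}$ by approximation. Hence
$$\Big|\int_\Gamma k\operatorname{div}_\Gamma X\Big|\lesssim\eta P+\eta P^{1/2}\|k\|_{L^2}.$$
Next, $\int_\Gamma kk_\eta=\int_{|s|<\eta}fV\,dx$ with $V=\theta k_\eta/\mathcal J$. By (9) and Lemma 5,
$$
\Big|\int_\Gamma kk_\eta\Big|\lesssim\Big|\int\rho V\Big|+\eta P+\varepsilon_*\lesssim\eta^{-1}N\|k\|_{L^2}+\eta P+\varepsilon_* .
$$
Since $k=k_\eta-\operatorname{div}_\Gamma X$, we conclude that $\|k\|_{L^2}^2\lesssim\eta P+\eta^{-2}N^2+\varepsilon_*$. With (10) and Young's inequality,
$$
\int|\rho||s|+\varepsilon_*\lesssim\eta R+\eta^{-2}(N^2+\varepsilon). \tag{11}
$$

*Conclusion.* The function $u+\gamma\operatorname{div}\xi$ is Lipschitz and vanishes on $\Gamma$. So Lemma 4 gives
$$F_\varepsilon-\sigma|\Gamma|-\int\rho u\ge R-C\Big(\int|\rho||s|+\varepsilon_*\Big).$$
Fix $\eta$ small, then $C_0$ large and $\lambda_0$ small. Now (11) gives (8). ∎

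For a function $g$ on $\Gamma$, let $\tilde g$ be its harmonic extension to both sides. The next lemma lets us replace $\rho$ by the surface density $h$, even against test functions that are only controlled in $L^p$.

**Lemma 7.** *Let $b_0,g\in C^\infty(\Gamma)$ and $b=\theta(s)b_0(y)$. Then*
$$
\Big|\int\rho\operatorname{div}\nabla^\top b-\int_\Gamma h\Delta_\Gamma b_0\Big|\lesssim\|b_0\|_{2,p}\bar E, \tag{12}
$$
$$
\Big|\int\rho\tilde g-\int_\Gamma hg\Big|\lesssim\|g\|_{0,p}\bar E. \tag{13}
$$

*Proof.* Suppose that a function $\Psi$ on $\Gamma\times(-2\delta,2\delta)$ satisfies
$$
\big\|\sup_s|\Psi|\big\|_{L^2(\Gamma)}\le K,\qquad\Psi=\operatorname{div}_\Gamma X+X_0,\qquad|X|+|X_0|\le K|s|^{1/2}, \tag{14}
$$
with $X$ Lipschitz. We claim that $|\iint\rho\Psi\,dy\,ds|\lesssim K\bar E$.

By Lemma 5, replacing $\rho$ by $2m_*f$ costs $O(K\varepsilon_*)$. The term $X_0$ contributes $O\big(K(\varepsilon_*+\int|\rho||s|^{1/2})\big)=O(K\bar E)$. For the term $X$, use (6) together with
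$$
\int_{\partial A'}|s|\le CP+\int_{\partial A'}|s|\,\xi\cdot n=CP-\int f\operatorname{div}(|s|\xi)\lesssim E+L .
$$
This proves the claim.

For (12), write $\mathcal J\operatorname{div}\nabla^\top b=\operatorname{div}_\Gamma(\mathsf A\nabla_\Gamma b_0)$, where $\mathsf A(y,s)$ is smooth and $\mathsf A(y,0)=\mathrm{Id}$. Apply the claim with $X=(\mathsf A-\mathrm{Id})\nabla_\Gamma b_0$ and $X_0=0$.

For (13), recall that the Poisson kernel of a smooth domain is $O(\operatorname{dist}(x,\Gamma)|x-y|^{-d})$. Hence $|\tilde g|\lesssim\|g\|_{0,p}$ on $\{|s|\ge2\delta\}$, and this region contributes $O(\|g\|_{0,p}E)$. Also $\sup_s|\tilde g(y,s)|$ is bounded by a multiple of the Hardy–Littlewood maximal function of $g$. So $\Psi=\mathcal J\tilde g-g$ satisfies the first condition in (14) with $K\lesssim\|g\|_{0,p}$.

Let $Z_i$ be the tangential projections of the coordinate vectors, so that $\Delta_\Gamma=\sum Z_i^2$. Solve $g_0-\Delta_\Gamma g_0=g$ and put $g_i=-Z_ig_0$. Then
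$$g=g_0+\sum_{i=1}^d Z_ig_i,\qquad\|g_i\|_{1,p}\lesssim\|g\|_{0,p}\quad(0\le i\le d).$$
Extend each $Z_i$ smoothly to $\mathbb T$, so that it is independent of $s$ in the coordinates $(y,s)$ for $|s|\le2\delta$.

The function $U=\tilde g-\tilde g_0-\sum Z_i\tilde g_i$ vanishes on $\Gamma$. On each side it satisfies $\Delta U=-\sum[\Delta,Z_i]\tilde g_i$, and these commutators have order two. The $W^{1,p}$ estimate for the Dirichlet problem therefore bounds first $\tilde g_i$, and then $U$, in $W^{1,p}$ of each side by $C\|g\|_{0,p}$. Since $p=2d$, the same bound holds in $C^{1/2}$. Now
$$
\Psi=\mathcal JU+(\mathcal J\tilde g_0-g_0)+\sum_{i=1}^d\big[Z_i(\mathcal J\tilde g_i-g_i)-\tilde g_iZ_i\mathcal J\big].
$$
Since $\mathcal J(y,0)=1$, this has the form (14) with $X=\sum(\mathcal J\tilde g_i-g_i)Z_i$ and $K\lesssim\|g\|_{0,p}$. ∎

## 4. The first variation

**Proposition 8.** *Let $b_0\in C^\infty(\Gamma)$, $b=\theta(s)b_0(y)$ and $B=b\nu$. Then*
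$$
-\int\mu B\cdot\nabla m=-2m_*\int_\Gamma ub_0+\gamma\int_\Gamma h\Delta_\Gamma b_0+O\big(\|b_0\|_{2,p}\bar E+\|b_0\|_{L^\infty}L\big).
$$

*Proof.* **Step 1: reduction to a local functional.** Symmetrization and integration by parts give
$$
-\int\mu B\cdot\nabla m=\frac1\varepsilon\int W(m)\operatorname{div}B+\frac1{4\varepsilon}\iint\mathcal K\,(m(x')-m(x))^2\,dz\,dx,
$$
where
$$
\mathcal K=J(z)\big(\operatorname{div}B(x)+\operatorname{div}B(x')\big)+\nabla J(z)\cdot\frac{B(x')-B(x)}\varepsilon .
$$
The kernel $\mathcal K$ is symmetric in $x,x'$, and $|\mathcal K|\lesssim\|b_0\|_{2,p}1_{\{|z|\le1\}}$. Substitute
$$\tfrac12(m(x')-m(x))^2=Y_r(m(x),m(x'))-Q_r(m(x))-Q_{-r}(m(x')).$$
By Lemma 3, the terms containing $Y_r$ and $W_+$ are $O(\|b_0\|_{2,p}R)$. The two $Q$ terms contribute equally.

From now on $Q$ and its derivatives are evaluated at $m(x)$. Since $\nabla_zr=\nu(x')$, integration by parts in $z$ gives
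$$
\int\mathcal KQ_r\,dz=\operatorname{div}B(x)\int JQ_r\,dz-\frac1\varepsilon\int J\dot Q_r\,\big(B(x')-B(x)\big)\cdot\nu(x')\,dz .
$$
Moreover,
$$\big(B(x')-B(x)\big)\cdot\nu(x')=b(x')-b(x)+\tfrac12b(x)|\nu(x')-\nu(x)|^2.$$
By Lemma 2(b), the first variation is therefore $\int(\Theta_1+\dots+\Theta_4)\,dx+O(\|b_0\|_{2,p}R)$, where
$$
\Theta_1=\frac{\operatorname{div}B}\varepsilon\int J(Q_{z\cdot\nu}-Q_r)\,dz,\qquad\Theta_2=\frac b{2\varepsilon^2}\int J\dot Q_r|\nu(x')-\nu(x)|^2dz,
$$
$$
\Theta_3=\frac1\varepsilon\int J\dot Q_r\,z\cdot\nabla b\,dz,\qquad\Theta_4=\int_0^1(1-\tau)\int J\dot Q_r\,\nabla^2b(x+\tau\varepsilon z)[z,z]\,dz\,d\tau .
$$

**Step 2: expansion.** Write $\simeq$ when the integrals over $\mathbb T$ agree up to $O(\|b_0\|_{2,p}E)$. We have
$$|b|+|\nabla b|+|\nabla^2b|\lesssim(|b_0|+|\nabla_\Gamma b_0|+|\nabla_\Gamma^2b_0|)(y).$$
So we may discard these quantities whenever they are multiplied by a function whose $\|\cdot\|_*$ norm is $O(\varepsilon_*)$. By (4) and Lemma 2(c), (d),
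$$
\Theta_1\simeq-\sigma\chi\,\Delta s\,(\partial_\nu b+b\Delta s),\qquad\Theta_2\simeq\sigma\chi\,b|\nabla^2s|^2 .
$$

In $\Theta_3$, expand $\dot Q_r=\dot Q_{z\cdot\nu}+\frac\varepsilon2\nabla^2s[z,z]\ddot Q_{z\cdot\nu}+O(\varepsilon^2)$. Both leading terms are even in $z^\top$, so $\nabla^\top b$ drops out of them. By Lemma 2(c), the first contributes $O(\varepsilon^{-1}\omega^2|\partial_\nu b|)$. This is negligible, because $\partial_\nu b$ is supported in $\{|s|\ge\delta\}$, where $\varepsilon^{-1}\omega^2\lesssim(1-\zeta)e$. The second gives
$$
\Theta_3\simeq(\sigma'-\sigma)\chi\,\Delta s\,\partial_\nu b .
$$

In $\int\Theta_4$, replace $x$ by $x-\tau\varepsilon z$. The factor $\dot Q_r$ becomes
$$\kappa'(z\cdot\nu(x))\chi(x)+O\big(\varepsilon+\omega(x)+|m(x-\tau\varepsilon z)-m(x)|\big).$$
Lemma 3 and Lemma 2(d) give
$$
\Theta_4\simeq\chi\big(\sigma\Delta b+(\sigma'-\sigma)\partial_\nu^2b\big).
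$$

Using $\partial_\nu\Delta s=-|\nabla^2s|^2$, the four terms add up to $\chi\operatorname{div}Z$, where
$$
Z=\sigma\nabla^\top b+(\sigma'\partial_\nu b-\sigma b\Delta s)\nu .
$$

**Step 3: conclusion.** Recall that $\chi=1_A+\rho/(2m_*)$. We have
$$\int_A\operatorname{div}Z=-\int_\Gamma Z\cdot\nu=-\sigma\int_\Gamma Hb_0=-2m_*\int_\Gamma ub_0.$$
The divergence of the normal part of $Z$ is $O(\|b_0\|_{L^\infty})$, so its integral against $\rho$ is $O(\|b_0\|_{L^\infty}L)$. The tangential part is handled by (12). ∎

## 5. The flux

Let $\Lambda$ be the two-sided Dirichlet-to-Neumann operator of $\Gamma$. It is defined by
$$\int_{\mathbb T}\nabla\tilde\psi\cdot\nabla\varphi=\int_\Gamma\varphi\,\Lambda\psi\qquad\text{for all }\varphi\in H^1(\mathbb T).$$
It is a classical pseudodifferential operator of order one, with the principal symbol of $2(-\Delta_\Gamma)^{1/2}$ [T, Ch. 7]. This and the Schauder estimates give
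$$
\|\Lambda\psi\|_{2,p}\lesssim\|\psi\|_{3,p},\qquad\|\Lambda\psi\|_{L^\infty}+\|\nabla\tilde\psi\|_{L^\infty}\lesssim\|\psi\|_{2,p}.
$$
Put
$$
w=\mu-u,\qquad D=\int M|\nabla w|^2,\qquad\mathbf j=M\nabla\mu-M_*\nabla u,\qquad c_0=\frac{M_*\gamma}{2m_*}.
$$
Since $|M-M_*|\lesssim|\rho|$, we have $\mathbf j=M\nabla w+O(|\rho|)$. Also $\|\rho\|_{L^2}^2\le2L$.

**Proposition 9.** *For each $\eta>0$ there are $\lambda_\eta,C_\eta>0$ such that, if $L\le\lambda_\eta$ and $\psi\in C^\infty(\Gamma)$, then*
$$
\Big|\int\mathbf j\cdot\nabla\tilde\psi+c_0\int_\Gamma h\,\Delta_\Gamma\Lambda\psi\Big|\lesssim\|\psi\|_{3,p}\bar E+\|\psi\|_{2,p}(\eta D+C_\eta L).
$$
*The implicit constant does not depend on $\eta$.*

*Proof.* **Step 1: truncation.** The mobility degenerates at $m=\pm1$, so we truncate $\mu$. For $K\ge3$, let $\mu_K$ be $\mu$ truncated at $\pm K/\varepsilon$. Put $w_K=\mu_K-u$ and $\mathcal U=\{\varepsilon|\mu|>K\}$.

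From $m=\tanh\beta(\varepsilon\mu+\phi)$ and $|\phi|\le1$ we get
$$
M\asymp\exp(-2\beta\varepsilon|\mu|),\qquad\nabla m=M(\varepsilon\nabla\mu+\nabla\phi).
$$
On $\{\varepsilon|\mu|\ge2\}$ we have $|m|\ge\tanh\beta>m_*$. This set therefore has measure $O(L)$, and
$$
\|\nabla w_K\|_{L^2}^2\le C_K(D+L). \tag{15}
$$
For small $L$, the function $\min\{(\varepsilon|\mu|-2)_+,1\}$ vanishes on at least half of $\mathbb T$. Poincaré's inequality gives $|\mathcal U|\lesssim\varepsilon^2(D+L)$, uniformly in $K$. Since $\varepsilon|\mu|M^{1/2}\lesssim1$ and $|\nabla\phi|\lesssim\varepsilon^{-1}$,
$$
\int|\mu-\mu_K||\nabla m|\lesssim\int_{\mathcal U}M^{1/2}|\nabla\mu|+Ke^{-2\beta K}\frac{|\mathcal U|}{\varepsilon^2}\lesssim\sqrt{LD}+L+Ke^{-2\beta K}D .
$$
Fix $K$ with $Ke^{-2\beta K}\le\eta$. The right side is then $O(\eta D+C_\eta L)$.

**Step 2: the Gibbs–Thomson law.** With $B$ as in Proposition 8,
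$$
-\int\mu_KB\cdot\nabla m=-2m_*\int_\Gamma\mu_Kb_0+\int\rho\operatorname{div}(\mu_KB).
$$
Let $\bar w$ be the mean of $w_K$ over $\Gamma$. By the trace and Poincaré inequalities, the last integral is
$$O\Big(\|b_0\|_{L^\infty}\big(L+L^{1/2}\|\nabla w_K\|_{L^2}+L|\bar w|\big)\Big).$$
Proposition 8 and Step 1 now give
$$
\Big|2m_*\!\int_\Gamma w_Kb_0+\gamma\!\int_\Gamma h\Delta_\Gamma b_0\Big|\lesssim\|b_0\|_{2,p}\bar E+\|b_0\|_{L^\infty}\big(\eta D+C_\eta L+L|\bar w|\big). \tag{16}
$$
Take $b_0=1$. Since $\bar E\lesssim1$ and $L$ is small, we get $|\bar w|\le C_\eta(1+D)$. For $\lambda_\eta$ small enough it follows that $L|\bar w|\le\eta D+C_\eta L$. So this term can be dropped from (16).

**Step 3: conclusion.** The field $M\nabla w-M_*\nabla w_K$ equals $(M-M_*)\nabla w_K$ off $\mathcal U$, and $M\nabla w+M_*\nabla u$ on $\mathcal U$. By (15) and $|\mathcal U|\lesssim L$,
$$
\|\mathbf j-M_*\nabla w_K\|_{L^1}\le C_K(\sqrt{LD}+L)\le\eta D+C_\eta L .
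$$
Finally $\int\nabla w_K\cdot\nabla\tilde\psi=\int_\Gamma w_K\Lambda\psi$. Apply (16) with $b_0=\Lambda\psi$. ∎

## 6. Proof of the theorem

Let $m$ solve (1), with $\alpha_0<\min\{1,\delta\}$. The two energy identities are
$$
\frac d{dt}F_\varepsilon(m)=-\int M|\nabla\mu|^2,\qquad\sigma\frac d{dt}|\Gamma|=-M_*\int|\nabla u|^2 .
$$
In particular $F_\varepsilon(m(t))\lesssim1$. Since $\partial_t\rho=\operatorname{div}\mathbf j$, every space-time Lipschitz function $\Phi$ satisfies
$$
\frac d{dt}\int\rho\Phi=\int\rho\,\partial_t\Phi-\int\mathbf j\cdot\nabla\Phi. \tag{17}
$$

Fix $\eta$ so small that, for $\psi=u|_\Gamma$, the $D$ term in Proposition 9 is at most $D/4$. Let $\lambda=\min\{\lambda_0,\lambda_\eta\}$ and take $\alpha_0<\lambda$. Let $[0,T']\subset[0,T]$ be the maximal interval on which the continuous function $L+\varepsilon$ is at most $\lambda$. For $\tau\le T'$ put
$$I(\tau)=\alpha+\int_0^\tau L\,dt.$$

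**Step 1: the energy estimate.** The energy identities and (17) with $\Phi=u$ give
$$
\frac d{dt}\Big(F_\varepsilon-\sigma|\Gamma|-\int\rho u\Big)=-\int M\nabla\mu\cdot\nabla w+O(L)=-D-\int\mathbf j\cdot\nabla u+O(L).
$$
Since $u|_\Gamma$ is smooth and $\|h\|_{L^1}\lesssim L$, Proposition 9 gives
$$\Big|\int\mathbf j\cdot\nabla u\Big|\le\frac D4+C(E+L).$$
Also
$$\frac d{dt}N^2\le2N\|\mathbf j\|_{L^2}\lesssim N(D+L)^{1/2}.$$
Using (8), we obtain $\mathcal G'+D/2\le C(\mathcal G+L)$. Since $N^2\le2L$, we have $\mathcal G(0)\lesssim\alpha$. Gronwall's lemma yields
$$
\sup_{[0,\tau]}(\mathcal G+E)+\int_0^\tau D\,dt\lesssim I(\tau),\qquad\text{and hence}\qquad\|\bar E\|_{L^2(0,\tau)}\lesssim I(\tau). \tag{18}
$$

**Step 2: testing with harmonic functions.** Identify $\Gamma(t)$ with $\Gamma(0)$ by a smooth family of diffeomorphisms. Let $\dot\psi$ denote the time derivative under this identification. Set
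$$
\mathbb M=W^{1,p}(0,T;L^p(\Gamma))\cap L^p(0,T;W^{3,p}(\Gamma)).
$$
Since $3-3/p>2$, the trace theorem gives $\sup_t\|\psi(t)\|_{2,p}\lesssim\|\psi\|_{\mathbb M}$.

Let $\psi$ be smooth and vanish for $t\ge\tau$, and put $\Phi(t)=\widetilde{\psi(t)}$. On each side of $\Gamma(t)$ the function $\partial_t\Phi$ is harmonic, with boundary values $\dot\psi+O(\|\nabla\Phi\|_{L^\infty})$. By the maximum principle and (13),
$$
\int\rho\,\partial_t\Phi=\int_\Gamma h\dot\psi+O\big(\|\dot\psi\|_{0,p}\bar E+\|\psi\|_{2,p}L\big).
$$
Integrate (17) over $(0,\tau)$. The initial term is $O(\alpha\|\psi\|_{\mathbb M})$. Proposition 9 and (18) give
$$
\Big|\int_0^\tau\!\!\int_{\Gamma(t)}h\,\big(\dot\psi+c_0\Delta_\Gamma\Lambda\psi\big)\Big|\lesssim\|\psi\|_{\mathbb M}\,I(\tau). \tag{19}
$$
Since $h$ is bounded, (19) extends by density to all $\psi\in\mathbb M$ that vanish for $t\ge\tau$.

**Step 3: the dual problem.** The operators $\mathcal A(t)=-c_0\Delta_{\Gamma(t)}\Lambda(t)$ form a smooth family of classical pseudodifferential operators of order three, with positive principal symbol. In particular $\mathcal A\in C([0,T];\mathcal L(W^{3,p},L^p))$. We use two known facts.

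* A strongly elliptic classical pseudodifferential operator of positive integer order on a closed manifold has maximal $L^p$ regularity on bounded time intervals [G].
* If a norm-continuous family of operators has a common domain and each member has maximal $L^p$ regularity, then so does the nonautonomous problem [PS, ACFP].

Reverse time and apply these facts. For every $g\in L^p(0,T;L^p(\Gamma))$, the problem
$$
\dot\psi+c_0\Delta_\Gamma\Lambda\psi=g,\qquad\psi(T)=0,
$$
has a unique solution in $\mathbb M$, and $\|\psi\|_{\mathbb M}\lesssim\|g\|_{L^p}$.

For $0\le\tau'<\tau\le T'$, take $g=1_{(\tau',\tau)}\operatorname{sign}h$. Then $\psi=0$ for $t\ge\tau$, and $\|\psi\|_{\mathbb M}\lesssim(\tau-\tau')^{1/p}$. By (7), (18) and (19),
$$
I(\tau)-I(\tau')\lesssim\int_{\tau'}^\tau\big(\|h\|_{L^1}+E\big)\,dt\lesssim(\tau-\tau')^{1/p}\,I(\tau).
$$
So there is $\tau_0>0$, independent of $\varepsilon$, $m$ and $T'$, such that $I(\tau)\le2I(\tau')$ whenever $\tau-\tau'\le\tau_0$. Since $I(0)=\alpha$, iteration gives $I(T')\lesssim\alpha$.

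**Step 4: the upper bounds.** By (5) and (18), $L\lesssim\alpha^{1/2}$ on $[0,T']$. For small $\alpha_0$ this gives $L+\varepsilon<\lambda$ there, so $T'=T$. Thus
$$\int_0^T(L+D)\,dt+\sup_{[0,T]}\big(L^2+E+\mathcal G\big)\lesssim\alpha.$$
The definition of $\mathcal G$ then gives $\big|F_\varepsilon-\sigma|\Gamma|\big|\lesssim\mathcal G+E+L\lesssim\alpha^{1/2}$. This proves both estimates of the theorem.

**Step 5: data with $\alpha\lesssim\varepsilon$.** Take $m_0=q(s(\cdot,0)/\varepsilon)$. Then $\mathfrak d=0$ and $\hat e=0$. By Lemma 1, $q$ tends to $\pm m_*$ exponentially. Hence $L\lesssim\varepsilon$ and $e\lesssim\varepsilon^{-1}\exp(-c|s|/\varepsilon)$, so $R\lesssim\varepsilon^2$. Lemma 4 gives $F_\varepsilon(m_0)=\sigma|\Gamma(0)|+O(\varepsilon)$. This also identifies $\sigma$ as the energy of the instanton.

**Step 6: optimality.** For $-\varepsilon<s(x)<0$ and $x'=x+\varepsilon\nu(x)$,
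$$
2m_*\le\mathfrak d(x,x')+|\rho(x')|+C|\rho(x)| .
$$
Integrate over this strip, whose measure is comparable to $\varepsilon$. Lemma 3 gives $\varepsilon\lesssim\varepsilon R^{1/2}+L$. Since $R\lesssim\alpha$, we conclude that $L(t)\gtrsim\varepsilon$ for every $t$ when $\alpha_0$ is small. ∎
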